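# The symbolic partition at the optimal rate with ordered Koopman analysis

Claude

*Autonomous unpublished manuscript*

**Abstract.** Li, Guo and Lan locate the symbolic boundary of a chaotic series from left eigenfunctions of a Koopman matrix with eigenvalue zero. Their method is heuristic, and noise stops its refinement. We give a version that provably converges under bounded measurement noise of fixed size and unknown law. The states are ordered by comparing their noisy futures, which evaluates certain Koopman images without error. A left null vector then gives the boundary. For a non-recurrent fold of smoothness $\beta\ge2$, the error from a series of length $n$ is $O(n^{-\beta/(2\beta+1)})$, and this rate is minimax. For almost every mixing logistic parameter the same bound holds up to a term $\exp(-r^{-1/3})$, where $r$ bounds the noise and the error of a coarse boundary. For multivariate series with a one-dimensional factor, we obtain the minimax rate $n^{-1/(2+1/\beta+\gamma)}$ at folding points of the attractor, where $\gamma$ is a transverse dimension. We also prove that independent snapshot pairs allow no polynomial rate.

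## 1. Introduction

Symbolic dynamics replaces a chaotic time series by a sequence of letters, and its value depends on where the state space is cut. For an interval map the correct cuts are the turning points [2]. A misplaced cut distorts the symbolic dynamics and its entropy [3]. It therefore matters how accurately a noisy series determines the boundary.

Partitioning methods form two families. Geometric methods follow invariant manifolds to their tangencies or folds [4,5] and need the equations. Data-based methods use periodic orbits [6], false nearest neighbors [7] or symbolic shadowing [8]. We know of no convergence rate for the boundary that any of them finds under noise.

The closest rigorous work concerns related problems. Lalley [9] and Lalley and Nobel [10] remove bounded noise by averaging over times whose surrounding observations match. They assume an invertible expansive map, which excludes folds. In regression with exact inputs, the maximum of a $C^k$ function is located at the rate $n^{-(k-1)/(2k+1)}$ [11]. With noisy inputs, regression rates can be logarithmic even when the noise law is known [12].

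Koopman methods for partitioning were proposed in [13]. Li, Guo and Lan [1] observed that left eigenfunctions with eigenvalue zero oscillate across folds. Their Koopman Analysis (KA) finds a coarse boundary, and their Generalized Koopman Analysis (GKA) refines it to a zero crossing. The approach was extended to flows in [14], and Koopman wave packets give coarse symbolic models in [15]. The evidence in [1] is numerical, and its authors report that noise prevents further refinement.

In this paper we replace the refinement step by *ordered Koopman analysis* and determine its accuracy. We take the null eigenfunction from [1], the ordering of itineraries from [2], and the comparison of noisy orbits up to a tolerance from [9,10]. The new observation is that the order across suitable thresholds can be certified exactly from noisy data. The error then tends to zero at a fixed noise level, at the best possible rate.

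Our scope is narrower than the experiments in [1] in two ways. We treat measurement noise, whereas their tests add noise to the evolution equations. Our multivariate systems have a one-dimensional factor, so their Hénon, Duffing and hyperchaotic examples are not covered.

Section 2 describes the method and proves a general error bound. Section 3 treats univariate and multivariate series and proves the lower bounds. Section 4 compares the method with earlier ones. The appendices contain the technical estimates.

## 2. Methodology

### 2.1. Left eigenfunctions of the Koopman operator

Let $f$ be a continuous map of a compact interval $I$, with a finite set $\mathcal C$ of turning points. It is strictly monotone on the intervals between them, called laps. Let $\mu$ be a non-atomic invariant probability measure, and let $(u_t)_{t\in\mathbb Z}$ be a stationary orbit with $u_t\sim\mu$.

The state $x_t\in\mathbb R^d$ is a function of $(u_t,u_{t-1},\dots)$, with a known bound $|x_t|\le L$. For a univariate series, $x_t=u_t$. For some $0\le m\le n$ we observe

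$$y_t=x_t+\xi_t,\qquad -m<t\le 2n .$$

Given the orbit, the $\xi_t$ are independent, with mean zero and $E|\xi_t|^2\le\sigma^2$. Their laws are unknown and may depend on the state. The first coordinate $z_t$ of $y_t$ satisfies $|z_t-u_t|\le r$.

As in GKA, we start from a coarse boundary. For each $c'\in\mathcal C$ we have a point $a(c')$ with $|a(c')-c'|\le r$, which may depend on the data. We also know which laps are increasing.

Fix $c\in\mathcal C$ and suppose that it is a maximum. For a minimum, reverse the order below. Fix $R\ge2r$ such that $J=[c-3R,c+3R]\subset I$ contains no other turning point.

The Koopman operator on $L^2(\mu)$ is $Ug=g\circ f$. A function $\varphi$ is a left eigenfunction with eigenvalue zero when

$$\int\varphi\,Ug\,d\mu=0\quad\text{for all } g. \tag{1}$$

Take $g=1_{[v,\infty)}$ with $v$ slightly below $f(c)$. On $J$, the function $Ug$ is the indicator of a short interval around $c$, which we call a *cap*. If $\varphi$ is supported in $J$, then (1) says that $\varphi$ has mean zero on every cap. If $\varphi$ is also continuous and the caps have positive measure, then $\varphi(c)=0$. This explains the zero crossing observed in [1].

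Snapshot pairs replace $Ug(u_t)$ by $g(z_{t+1})$, which blurs all caps below the noise scale. We use the whole observed future instead.

### 2.2. Mechanism of symbolic partition

#### 2.2.1. Symbolic dynamics of a noisy series

Call a time $t$ *readable* if $|z_t-a(c')|>2r$ for every $c'\in\mathcal C$. Then $z_t-a(c')$ and $u_t-c'$ have the same sign, so the lap of $u_t$ is known. We call this lap the *letter* of $t$. Every time with $\operatorname{dist}(u_t,\mathcal C)>4r$ is readable.

For $1\le t,t'\le n$, let $j\ge1$ be the first lag within the data at which $|z_{t+j}-z_{t'+j}|>2r$. Write $t\succ t'$ if this lag exists and both of the following hold:

- For $1\le i<j$, the times $t+i$ and $t'+i$ are readable and have the same letter.
- The sign of $z_{t+j}-z_{t'+j}$ is $(-1)^k$, where $k$ is the number of decreasing laps among these $j-1$ letters.

A point $v$ is *safe* if $\operatorname{dist}(f^i(v),\mathcal C)>8r$ for all $i\ge0$.

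**Lemma 1.**

(a) If $t\succ t'$, then $u_{t+1}>u_{t'+1}$.

(b) Suppose $|u_{t_*}-c|\le r$ for some $t_*\in(n,2n]$. If $v$ is safe and $u_{t+1}\ge v>u_{t'+1}$, then $t\succ t'$.

*Proof.* (a) An observed difference larger than $2r$ has the sign of the true difference. Before lag $j$ the two orbits use the same laps, so their order is reversed exactly $k$ times.

(b) Suppose that $f^{i-1}(v)$ lies between $u_{t+i}$ and $u_{t'+i}$, and that the observed difference at lag $i$ is at most $2r$. Then both points are within $4r$ of $f^{i-1}(v)$. They lie in its lap, more than $4r$ from $\mathcal C$, so both times are readable with the same letter. By monotonicity, $f^i(v)$ lies between the next two points.

This induction starts at $i=1$ and continues until an observed difference exceeds $2r$. That happens by lag $t_*-\max(t,t')$, because at this lag one of the points is within $r$ of $c$. The sign condition follows as in (a). ∎

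The lemma holds for every realization of the noise, however close the two states are. The safe point is used only in the proof and need not be known.

#### 2.2.2. Symbolic partition with the Koopman operator

A multivariate attractor has many branches, each with its own folding point. We select a branch by a past word $b_1,b_2,\dots$ of laps. Assume that there are continuous inverse branches

$$\psi_0=\mathrm{id},\qquad \psi_j:J\to b_j,\qquad f\circ\psi_j=\psi_{j-1},$$

with $\operatorname{dist}(\psi_j(J),\mathcal C)>4r$ for $j\ge1$. Put

$$\Omega_m=\{t:u_{t-m}\in\psi_m(J)\},\qquad \pi_m=\mu(\psi_m(J)).$$

For a univariate series take $m=0$, so that no word is needed.

The *pool* $\mathcal T$ consists of the times $1\le t\le n$ such that $|z_t-a(c)|\le2R$ and, for $1\le j\le m$, the time $t-j$ is readable with letter $b_j$. The definitions give

$$\{t\in\Omega_m\cap[1,n]:|u_t-c|\le R\}\subset\mathcal T\subset\Omega_m. \tag{2}$$

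A *cut* is a nonempty set $S\subset\mathcal T$ such that $t\succ t'$ for all $t\in S$ and $t'\in\mathcal T\setminus S$. By Lemma 1(a), a cut consists exactly of the times in the pool with the largest values of $u_{t+1}$. Thus the cuts are nested, and each indicator $1_S$ is an exact evaluation of some $U1_{[v,\infty)}$ on the pool.

A member of a cut wins more comparisons than any nonmember. All cuts can therefore be found in $O(n^3)$ operations, by sorting on the number of wins and testing initial segments.

Fix a smoothness $\beta\ge2$ and an integer $N$, and put $p=\lceil\beta/2\rceil-1$. The method has three steps.

1. Let $S_0$ be the smallest cut with at least $N$ elements. For $1\le l\le p$, let $S_l$ be the smallest cut with at least $2|S_{l-1}|$ elements.
2. Put $N_l=|S_l|$, and let $Y_l$ be the mean of $y_t$ over $S_l$.
3. For each coordinate, form the matrix with columns $(Y_l,1,N_l^2,\dots,N_l^{2p})^T$. Find its left null vector $(1,-\hat x,\dots)$ and return $\hat x$.

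Step 3 is a finite version of (1). The null vector represents the coordinate function, minus $\hat x$ and a correction that is even about the fold, and this function has mean zero on each $S_l$. By Lagrange interpolation,

$$\hat x=\sum_{l=0}^p\omega_lY_l,\qquad \omega_l=\prod_{k\ne l}\frac{N_k^2}{N_k^2-N_l^2}.$$

This is Richardson extrapolation to a cap of size zero. The weights satisfy

$$\sum_l\omega_l=1,\qquad \sum_l\omega_lN_l^{2j}=0\quad(1\le j\le p),\qquad \sum_l|\omega_l|\le3. \tag{3}$$

For the last bound, the factors with $k>l$ have product at most $\prod_{i\ge1}(1-4^{-i})^{-1}\le3/2$. Each factor with $k<l$ has modulus at most $1/3$.

Finally we project $\hat x$ onto the ball of radius $L$. If the required cuts do not exist, we return $0$.

#### 2.2.3. Accuracy of the symbolic boundary

We use three hypotheses, with constants $L\ge1$, $\delta_0>0$, $\delta_*\ge0$ and $0<\theta<1$. They are verified for concrete systems in Section 3.

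**(H1) Smooth fold.** There is a continuous increasing map $\Psi:[-\delta_0,\delta_0]\to[c-R,c+R]$ with $\Psi(0)=c$ and $f(\Psi(s))=f(\Psi(-s))$. Write $s_t=\Psi^{-1}(u_t)$ where this is defined. Give a set $E\subset[-\delta_0,\delta_0]$ the mass $\mu(\psi_m\Psi(E))/\pi_m$, and let $F$ be the distribution function with $F(0)=0$. There are polynomials $P,Q$ of degree at most $\beta$, with coefficients bounded by $L$ and $P'(0)\ge1/L$, such that

$$|F(s)-P(s)|\le L|s|^\beta,\qquad |x_t-Q(s_t)|\le L|s_t|^\beta+e_m\quad(t\in\Omega_m).$$

The boundary point is $x_*=Q(0)$, and $e_m$ bounds the thickness of the selected branch.

**(H2) Safe thresholds.** For every $s\in(0,\delta_0]$ with $s\ge\delta_*$, there is $s'\in[s/L,s]$ such that $f(\Psi(s'))$ is safe.

**(H3) Mixing.** We have $\mu[c-r,c+r]\ge r/L$. For all intervals $A,B$ and all $j\ge0$,

$$|\mu(A\cap f^{-j}B)-\mu(A)\mu(B)|\le L\theta^j .$$

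For a univariate series, (H1) holds with $e_0=0$ and $x_*=c$ if $f=f(c)-|\Phi|^\ell$ near $c$ for a $C^\beta$ diffeomorphism $\Phi$, and $\mu$ has a positive $C^{\beta-1}$ density there. The order $\ell$ of the fold plays no role.

**Theorem 1.** Assume (H1)–(H3) and $r\ge n^{-1/2}$. Put $n_*=n\pi_m$ and $\delta=N/n_*$. There are $C,\delta_1>0$, depending only on $\beta,L,\delta_0,\theta$, such that whenever $\max(\delta_*,n_*^{-1/4})\le\delta\le\delta_1$,

$$E|\hat x-x_*|\le C\left(\delta^\beta+\frac{\sigma}{\sqrt N}+e_m+\frac{\log^3n}{\sqrt{n_*}}\right). \tag{4}$$

*Proof.* Define

$$\Omega(s)=\{t\in\Omega_m\cap[1,n]:|s_t|\le s\},\qquad \hat M(s)=|\Omega(s)|/n_*,\qquad M(s)=F(s)-F(-s).$$

By (H1), $s/L\le M(s)\le3Ls$ for $s\le s_1$, where $s_1>0$ depends only on the constants. Let $D$ be the supremum, over intervals $E\subset[-\delta_0,\delta_0]$, of the difference in absolute value between the mass of $E$ and $n_*^{-1}\#\{t\in\Omega_m\cap[1,n]:s_t\in E\}$.

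Appendix A proves two estimates. First,

$$E D^2\le C n_*^{-1}\log^3n, \tag{5}$$

and the visit required in Lemma 1(b) fails with probability at most $Cn^{-1/2}\log n$. Second, after decreasing $s_1$, there are vectors $\zeta_j$ independent of $s$ such that

$$\frac1{|\Omega(s)|}\sum_{t\in\Omega(s)}x_t=x_*+\sum_{j=1}^p\zeta_j\hat M(s)^{2j}+O\big(\hat M(s)^\beta+D+e_m\big), \tag{6}$$

provided $s\le s_1$, $\hat M(s)>0$ and $D\le\hat M(s)/2$.

Condition on an orbit for which the visit occurs and $D\le\delta/2$. By (5) and $\delta\ge n_*^{-1/4}$, the other orbits contribute at most $Cn_*^{-1/2}\log^3n$ to the expected error.

*Existence of the cuts.* Let $\delta\le\lambda\le s_1/(2L^2)$. By (H2) there is $s'\in[2L\lambda,2L^2\lambda]$ such that $v=f(\Psi(s'))$ is safe. By (2),

$$\Omega(s')=\{t\in\mathcal T:u_{t+1}\ge v\}.$$

Also $\lambda\le\hat M(s')\le7L^3\lambda$, and Lemma 1(b) shows that this set is a cut.

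Apply this $p+1$ times. If $\delta_1$ is small, all the $S_l$ exist and $N\le N_l\le CN$. By nesting, each $S_l$ is contained in one of the sets $\Omega(s')$ just constructed. It is therefore itself of the form $\Omega(s)$ with $s\le s_1$.

*Bias.* Apply (6) to each $S_l$. Since $\hat M=N_l/n_*$, the weights (3) cancel the terms containing $\zeta_j$. The remaining error is $O(\delta^\beta+D+e_m)$.

*Noise.* List $\Omega(s_1)$ as $t_1,t_2,\dots$ in order of increasing $|s_t|$, breaking ties by time. This list depends only on the orbit. The choice of $S_l$ depends on the noise, but $S_l$ is always an initial segment of the list with length between $N$ and $CN$. Doob's inequality gives

$$E\max_{k\le CN}\Big|\sum_{i\le k}\xi_{t_i}\Big|\le2\sigma\sqrt{CN}.$$

By (3), the noise contributes $O(\sigma/\sqrt N)$. Averaging over the orbit and using (5) proves (4). ∎

## 3. Result and Discussion

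### 3.1. Analysis of the univariate chaotic series

Suppose that (H1)–(H3) hold with $m=0$ and $e_0=\delta_*=0$. With $N=\lceil n^{2\beta/(2\beta+1)}\rceil$, Theorem 1 gives, for large $n$,

$$E|\hat x-c|\le Cn^{-\beta/(2\beta+1)}. \tag{7}$$

Full tent maps with any number $q\ge2$ of laps are simple examples. Lebesgue measure is invariant, (H1) holds with $\Psi(s)=c+s$, and (H3) holds with $\theta=1/q$. Preimages of an interior fixed point, taken along the outer laps, approach $0$ and $1$ geometrically. Their orbits stay a fixed distance from $\mathcal C$, which gives (H2) with $\delta_*=0$ for small $r$.

Now consider the logistic map $f(u)=\alpha u(1-u)$, with $c=1/2$. Call $\alpha$ *mixing* if $f$ has a mixing absolutely continuous invariant probability measure $\mu$. These parameters have positive Lebesgue measure. Call $\alpha$ *Misiurewicz* if $c$ is non-recurrent and all periodic orbits are repelling.

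We allow an unknown increasing $C^\beta$ diffeomorphism $h$ as the measurement function. The data are $h(u_t)+\xi_t$ with $|\xi_t|\le r$, and the method is applied to $hfh^{-1}$, whose boundary is $h(c)$.

**Theorem 2.** In each of the following cases there are $C,r_0>0$ such that the stated bound holds for all $r\le r_0$, all $n\ge r^{-2}$ and all admissible noise laws.

(a) For every mixing Misiurewicz parameter, with $N$ as in (7),

$$E|\hat x-h(c)|\le Cn^{-\beta/(2\beta+1)}.$$

(b) For almost every mixing parameter, with $N=\lceil n\max\{n^{-1/(2\beta+1)},e^{-r^{-1/3}}\}\rceil$,

$$E|\hat x-h(c)|\le C\big(n^{-\beta/(2\beta+1)}+e^{-r^{-1/3}}\big).$$

*Proof.* Appendix B verifies (H1)–(H3) with constants independent of $r$. It gives $\delta_*=0$ in case (a) and $\delta_*=e^{-r^{-1/3}}$ in case (b). Substitute in (4), with $m=0$ and $e_0=0$. ∎

If $h$ is $C^\infty$, any $\beta$ may be used, so the exponent can be made arbitrarily close to $1/2$. In case (b) the additional term is smaller than every power of $r$.

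For these maps the coarse boundary is easy to obtain. Suppose that the noise is bounded by $\varrho$, and choose $t\le n$ to maximize $z_{t+1}$. Once the orbit has passed within $\sqrt\varrho$ of $c$, this choice gives $f(u_t)\ge f(c)-C\varrho$. Hence $|z_t-h(c)|\le C\sqrt\varrho$, and we may take $r=C\sqrt\varrho$.

Gaussian noise is covered when $\sigma\sqrt{6\log n}\le r$. All noise values are then at most $r$ in modulus, except with probability $O(n^{-2})$. Conditioning on this event preserves their independence and zero means.

### 3.2. Analysis of the multivariate chaotic series

Let $f$ be a mixing Misiurewicz logistic map that drives a contracting response:

$$x_t=(u_t,w_t),\qquad w_{t+1}=g(u_t,w_t).$$

Here $g$ is smooth, it preserves a compact convex subset of $\mathbb R^{d-1}$ in its second variable, and $\|\partial_wg\|\le\eta<1$. The attractor is a union of branches indexed by the past.

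Choose a backward orbit $\psi_j(c)$ in the support of $\mu$ that converges to a periodic orbit outside the closure of the critical orbit. The folding point on the corresponding branch is

$$x_*=\big(c,\ g(\psi_1(c),g(\psi_2(c),\dots))\big).$$

Let $\Lambda>1$ be the mean expansion factor per step of the periodic orbit. The transverse dimension is $\gamma=\log\Lambda/\log(1/\eta)$.

**Theorem 3.** Fix sufficiently small $R$ and $r$. Let $m$ be the least integer with $\eta^m\le n^{-1/(2+1/\beta+\gamma)}$, and put $N=\lceil\eta^{-2m}\rceil$. For large $n$,

$$E|\hat x-x_*|\le Cn^{-1/(2+1/\beta+\gamma)}.$$

*Proof.* Appendix B verifies the hypotheses uniformly in $m$, with $\delta_*=0$, $e_m\le C\eta^m$ and $\pi_m\asymp\eta^{\gamma m}$. Thus $n_*\asymp\eta^{-m(2+1/\beta)}$ and $\delta\asymp\eta^{m/\beta}$. Since $\beta\ge2$, we have $\delta\ge n_*^{-1/4}$ for large $n$. Every term in (4) is $O(\eta^m)$. ∎

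The proof uses only (H1)–(H3) and the stated estimates of $e_m$ and $\pi_m$, so the bound holds throughout that class. The exponent does not involve the ambient dimension $d$.

### 3.3. Optimality and the limit of snapshot pairs

For the lower bounds, let the first noise coordinates be independent and identically distributed, and independent of the orbit and the other coordinates. Give them a known even density $K=k^2$, where $k$ is smooth and supported in $[-r/2,r/2]$.

**Theorem 4.**

(a) Fix a parameter covered by Theorem 2. For large $n$, the minimax error over $\|h-\mathrm{id}\|_{C^\beta}\le1/2$ is at least a constant times $n^{-\beta/(2\beta+1)}$.

(b) Consider all systems satisfying (H1)–(H3) for every $m$, with $\delta_*=0$, $e_m\le L\eta^m$ and $\pi_m\asymp\eta^{\gamma m}$. Choose the constants so that a system from Theorem 3 satisfies these bounds with room to spare. The minimax error over this class is at least a constant times $n^{-1/(2+1/\beta+\gamma)}$.

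(c) Let $\alpha=4$, and suppose that the data consist of $n$ independent noisy windows of a fixed length $T$. The minimax error over $\|h-\mathrm{id}\|_{C^\beta}\le1/2$ is not $O(n^{-a})$ for any $a>0$.

*Proof.* We use the two-point method [16]. If two boundary points are $\varepsilon$ apart and their data laws have total variation distance at most $1/2$, every estimator has expected error at least $\varepsilon/4$ at one of them.

(a), (b). Take a smooth function $0\le\chi\le1$, supported in $[-1,1]$ and equal to $1$ on $[-1/2,1/2]$. In (a), put $m=0$ and $\delta=n^{-1/(2\beta+1)}$. In (b), take $m$ from Theorem 3 and $\delta=\eta^{m/\beta}$. Let $\varepsilon=\kappa\delta^\beta$ with $\kappa$ small. Keep the hidden orbit, and add

$$\Delta_t=\varepsilon\,\chi\big((u_t-c)/\delta\big)\,1_{\{t\in\Omega_m\}}$$

to the first coordinate of $x_t$. The boundary point moves by $\varepsilon$, and $|z_t-u_t|\le r$ still holds for large $n$.

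In (a), the new series is $h(u_t)$ with $\|h-\mathrm{id}\|_{C^\beta}\le C\kappa$. In (b), add $\varepsilon$ to the first coordinate of $Q$. At depths $m'\ge m$, the extra error in (H1) is at most $\kappa2^\beta|s_t|^\beta$. At depths $m'<m$ it is at most $\kappa\eta^{m'}$. So the new system remains in the class.

We have $\int(k(y-\Delta)-k(y))^2dy\le\Delta^2\|k'\|_2^2$. Given the orbit, squared Hellinger distance is subadditive over the independent observations. After averaging over the orbit, the squared total variation distance is at most

$$\|k'\|_2^2\,E\sum_t\Delta_t^2\le Cn\pi_m\delta\varepsilon^2\le C\kappa^2.$$

For small $\kappa$ this proves (a) and (b).

(c) The orbit of $c$ is $1/2,1,0,0,\dots$. Choose an interval $V$ around $c$ with $f^i(V)\cap V=\emptyset$ for $1\le i<T$. Take a smooth $\chi$ supported inside $V$ with $\chi(c)=1$, and set

$$h_\pm(u)=u\pm\varepsilon\chi(u)\cos\frac{u-c}{\delta},\qquad \varepsilon=\kappa\delta^\beta .$$

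Both functions are admissible for small $\kappa$, and their boundary points are $2\varepsilon$ apart.

A window visits $V$ at most once, and windows that miss $V$ contribute equally to the two data densities. The remaining initial points form finitely many intervals, each mapped diffeomorphically onto $V$ by some $f^i$. On such an interval use the variable $v=f^i(u)$. Its contribution to the difference of the densities is $\int_V\Theta(v,(v-c)/\delta)\,dv$, where

$$\Theta(v,\phi)=W(v)\big[K(y_i-v-\varepsilon\chi(v)\cos\phi)-K(y_i-v+\varepsilon\chi(v)\cos\phi)\big].$$

The factor $W$ contains the other noise densities, the Jacobian and the invariant density $1/(\pi\sqrt{u(1-u)})$. It is smooth, because the interval stays away from $0$ and $1$.

The function $\Theta$ has compact support in $v$, and its derivatives are bounded uniformly in the data and in $\delta$. Since $\Theta(v,\phi+\pi)=-\Theta(v,\phi)$, its zeroth Fourier coefficient in $\phi$ vanishes. Integrating by parts $j\ge2$ times bounds the contribution of mode $l\ne0$ by $C_j(\delta/|l|)^j$.

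The data range is bounded, so the total variation distance for $n$ windows is at most $C_jn\delta^j$. Take $\delta=n^{-2/j}$. For large $n$, the minimax error is at least $\kappa n^{-2\beta/j}/2$, and $j$ is arbitrary. ∎

The rates of Theorems 2(a) and 3 are thus optimal over these classes, with no logarithmic gap. Part (c) shows that the improvement over snapshot methods needs long stretches of one orbit. On independent pairs, no choice of basis functions or refinement rule in KA or GKA can guarantee a polynomial rate.

## 4. Conclusion

Ordered Koopman analysis turns the zero crossing of [1] into an estimator with a proved and optimal error rate. The noisy future certifies which states belong to a cap, averaging removes the noise, and the left null vector removes the bias.

Unlike the geometric methods, it does not need the equations. Unlike the denoising theorems of [9,10], it works at a fold, where expansiveness fails. Its rate is also faster than the classical rate for locating a regression maximum [11], even with exact inputs and $k=\beta+1$.

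Several questions remain. We have not removed the term $e^{-r^{-1/3}}$ for recurrent critical orbits, and we do not claim that it is necessary. Unbounded noise of fixed variance is not treated. An extension to Hénon diffeomorphisms would require an order defined by stable manifolds and control of the physical measure near their tangencies.

## Appendix A. Estimates for the cap averages

**Proof of (5).** For an interval $A$, the covariance of its indicators at lag $j$ has modulus at most $\min(\mu(A),L\theta^j)$. Split the sum over lags at a large multiple of $\log n$. The number of visits to $A$ in $n$ steps then has variance at most

$$Cn\mu(A)\log n+Cn^{-2}. \tag{A.1}$$

Chebyshev's inequality for $A=[c-r,c+r]$ gives the stated probability of missing this interval.

Divide $[-\delta_0,\delta_0]$ into $2^k$ nested cells of equal mass, for $0\le k\le\lceil\log_2n\rceil$. The count in a cell $E$ is the number of visits of $u_{t-m}$ to the interval $\psi_m\Psi(E)$. At each level, the variances in (A.1) sum to at most $Cn_*\log n$. The largest normalized deviation at that level therefore has $L^2$ norm at most $C(\log n/n_*)^{1/2}$.

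Every interval lies between two unions of at most two cells from each level, and these unions differ by at most two finest cells. Summing over the levels gives $\|D\|_{L^2}\le Cn_*^{-1/2}\log^{3/2}n$. ∎

**Proof of (6).** Put $Q_0=Q-x_*$, and define the odd polynomials

$$A(s)=\int_{-s}^sQ_0P',\qquad B(s)=P(s)-P(-s).$$

Then $A(s)=O(s^3)$ and $B'(0)\ge2/L$. The assumption $D\le\hat M/2$ gives

$$\hat M\asymp s,\qquad \hat M=B(s)+O(D+s^\beta).$$

On $[-s,s]$, the empirical distribution function differs from $P$, up to a constant, by $O(D+s^\beta)$. The function $Q_0$ has supremum and variation $O(s)$ there. Integration by parts gives

$$\frac1{n_*}\sum_{t\in\Omega(s)}Q_0(s_t)=A(s)+O\big(s(D+s^\beta)\big).$$

Divide by $\hat M$ and use (H1). The mean of $x_t$ over $\Omega(s)$ is

$$x_*+A(s)/B(s)+O(D+s^\beta+e_m).$$

The function $G(b)=A(B^{-1}(b))/b$ is even and vanishes at $0$. It is analytic and bounded on a disc, with radius and bound depending only on $\beta$ and $L$. Therefore

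$$A(s)/B(s)=G(B(s))=G(\hat M)+O(D+s^\beta).$$

Expand $G$ through degree $2p$. Since $2p+2\ge\beta$, this proves (6). ∎

## Appendix B. Verification for the logistic map

Write $c_j=f^j(c)$ and $I=[c_2,c_1]$, and let $\rho$ be the density of $\mu$. The following published facts hold for almost every mixing parameter and for every mixing Misiurewicz parameter. The constants $C$ and $\lambda>1$ depend on the parameter.

- **(Q1)** $|(f^j)'(c_1)|\ge\lambda^j/C$ and $|c_j-c|\ge j^{-3/2}/C$ for $j\ge1$ [17,18].
- **(Q2)** $\rho\ge1/C$ almost everywhere on $I$ [19], and $\mu(A)\le C|A|^{1/2}$ [20].
- **(Q3)** Correlations of functions of bounded variation decay exponentially, uniformly for indicators of intervals [21].
- **(Q4)** For every sufficiently short interval $V\subset I$, all components of $f^{-j}(V)$ have length at most $C\lambda^{-j}$ [22].

At a Misiurewicz parameter we also have $|c_j-c|\ge1/C$ and $|(f^i)'(c_j)|\ge\lambda^i/C$ for $j\ge1$ [18].

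Facts (Q2) and (Q3) give (H3). Take $\Psi(s)=c+s$. Passing to $hfh^{-1}$ replaces $\Psi$ by $h\circ\Psi$ and changes $F$ only by a constant factor. It changes distances by bounded factors, so we prove safety with distance $K_0r$ for an arbitrary fixed $K_0$.

### B.1. Expansion of the invariant measure

The density may have singularities accumulating at $c$. We show that its integral still has an expansion of every order there. Related regularity results are in [23,24].

By (Q1), we can choose $R_j=\kappa(j+1)^{-3/2}$ such that $V_j=(c-4R_j,c+4R_j)$ contains none of $c_1,\dots,c_j$. Let $g_k$ be the density of the image under $f^k$ of normalized Lebesgue measure on $I$. By ergodicity and (Q2), the Cesàro means of $g_k$ converge to $\rho$ in $L^1$.

Call a component of $f^{-k}(V_j)$ *regular* if $f^k$ maps it diffeomorphically onto $V_j$. All critical values are real, so its inverse branch extends univalently to the disc with diameter $V_j$. The regular components are disjoint. By Koebe's distortion theorem, their total contribution to $g_k$ is holomorphic and bounded by $C/R_j$ on $|z-c|<2R_j$.

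At most two other components contain an endpoint of $I$, and their lengths tend to zero as $k\to\infty$. Every remaining component has an iterate containing $c$. That iterate lies in the component $W_i\ni c$ of $f^{-i}(V_j)$, for some $i>j$. By (Q2), invariance and (Q4), these components have total length at most

$$C\sum_{i>j}\mu(W_i)\le C\theta_1^j,\qquad\theta_1<1.$$

Montel's theorem now gives holomorphic functions $\rho_j$ on $|z-c|<2R_j$ with

$$|\rho_j|\le C/R_j,\qquad \|\rho-\rho_j\|_{L^1(c-2R_j,\,c+2R_j)}\le C\theta_1^j .$$

On an interval of length at least $\tau$, we have the interpolation inequality

$$\|\phi^{(k)}\|_\infty\le C_k\big(\tau^{-k-1}\|\phi\|_1+\tau\|\phi^{(k+1)}\|_\infty\big).$$

Apply it to $\phi=\rho_{j+1}-\rho_j$ with $\tau=R_{j+1}\theta_1^{j/(k+2)}$, and use Cauchy's estimate for the last term. On $|u-c|\le R_{j+1}$ this gives

$$|\rho_{j+1}^{(k)}-\rho_j^{(k)}|\le C_kR_j^{-k-1}\theta_1^{j/(k+2)}.$$

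Thus $\rho_j^{(k)}$ is bounded on $|u-c|\le R_j$ uniformly in $j$, and $\rho_j^{(k)}(c)$ converges exponentially fast.

Given small $s$, choose $j$ with $R_{j+1}<|s|\le R_j$. Errors exponentially small in $j$ are smaller than every power of $|s|$. Taylor expansion of $\rho_j$ therefore gives an expansion of $\int_c^{c+s}\rho$ to every order, with coefficients independent of $s$. The linear coefficient is positive by (Q2). This proves (H1), and it also gives $\mu[c-s,c+s]\le Cs$.

### B.2. Safe points are dense

Put $\ell=r^{9/10}$ and $H=(c-K_0r,c+K_0r)$. We claim that, for small $r$, every closed interval $A\subset I$ of length $\ell$ contains a point whose orbit avoids $H$.

Choose $k=O(\log(1/r))$ with $L\theta^k\le r^2$. Let $Z$ consist of the images under $f^i$, $0\le i\le k$, of the endpoints of $A$ and $H$.

The points that enter $H$ before time $k$ have measure at most $Ckr$. By (Q2) and (Q3), the points of $A$ whose $k$-th image is within $\ell$ of $Z$ have measure at most $Ck(\ell^{1/2}\mu(A)+r^2)$. Since $\mu(A)\ge\ell/C$, both bounds are $o(\mu(A))$. Choose $u\in A$ in neither set.

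Let $A'$ be the component containing $u$ of the set of points of $A$ that avoid $H$ before time $k$. The map $f^k$ is monotone on $A'$ and sends its endpoints into $Z$. Hence $f^k(A')$ has length at least $2\ell$. Repeat the argument on a subinterval of length $\ell$. The resulting nested compact pullbacks contain a point that never enters $H$.

### B.3. Safe thresholds at each scale

Put $\Delta=\alpha s^2$, and define

$$W=[c_1-\Delta,c_1],\qquad W'=[c_1-\Delta,c_1-\Delta/4]=f([c+s/2,c+s]).$$

Let $D_j=|(f^j)'(c_1)|$, and let $k\ge0$ be the first index with $D_k\Delta\ge4\ell$. By (Q1), $k\le C\log(1/s)$. We claim that, for small $r$,

$$\sum_{j<k}\frac{2D_j\Delta}{|c_{j+1}-c|}\le\frac12. \tag{B.1}$$

If $s\ge e^{-r^{-1/3}}$, the sum is at most $C\ell k^{5/2}\le Cr^{9/10-5/6}$. At a Misiurewicz parameter, $D_j\le C\lambda^{j-k}D_{k-1}$ for $j<k$, so the sum is at most $C\ell$ for every $s$. This proves (B.1) in both cases.

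Since $f'(u)=-2\alpha(u-c)$, induction using (B.1) gives

$$D_j/2\le|(f^j)'|\le2D_j\quad\text{on }W,\qquad j\le k .$$

For $j<k$, the interval $f^j(W)$ is at distance at least $|c_{j+1}-c|/2$ from $c$. This distance is at least $r^{1/2}/C$ in the first case and $1/C$ in the second, so the interval misses $H$.

The interval $f^k(W')$ has length at least $\ell$. By B.2 it contains a point whose orbit avoids $H$, and the preimage of that point in $W'$ is safe. This proves (H2) with the values of $\delta_*$ used in Theorem 2.

### B.4. The driven system

At a Misiurewicz parameter, a fixed complex disc around $c$ misses the critical orbit. All inverse branches are univalent on it. By Koebe's theorem and Cauchy's estimates, every derivative of $\psi_j$ is bounded on a smaller disc, uniformly in $j$. The points $\psi_j(c)$, $j\ge1$, stay away from $c$, so the intervals $\psi_j(J)$ do too when $R$ is small.

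The density $\rho(\psi_m)|\psi_m'|$ is a limit of averages of sums of derivatives of inverse branches, each with the sign that makes it positive on $J$. Koebe's theorem applies to every summand. After division by $\pi_m$, the density is therefore holomorphic and bounded on a fixed disc, and bounded below on $J$, uniformly in $m$. This gives the condition on $F$ in (H1).

The same argument shows that $\rho$ is bounded near the chosen periodic orbit. The backward orbit converges to that orbit exponentially, so (Q2) gives

$$\pi_m\asymp|\psi_m'(c)|\asymp\Lambda^{-m}=\eta^{\gamma m}.$$

Finally, the response along the branch is given by the bounded solution of

$$\Gamma_j(u)=g(\psi_{j+1}(u),\Gamma_{j+1}(u)).$$

Differentiate its finite truncations $k$ times. This expresses $\Gamma_j^{(k)}$ as $\partial_wg\cdot\Gamma_{j+1}^{(k)}$ plus terms involving lower derivatives of $\Gamma_{j+1}$ and derivatives of $\psi_{j+1}$. Since $\eta<1$, induction on $k$ bounds all derivatives uniformly. Thus $\Gamma_0$ is smooth.

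For $t\in\Omega_m$, contraction gives $|w_t-\Gamma_0(u_t)|\le C\eta^m$. Taking $Q$ to be the Taylor polynomial of $s\mapsto(c+s,\Gamma_0(c+s))$ completes the verification of (H1). ∎
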